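\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sech}{sech}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\q}{\mathbf q}
\newcommand{\e}{\mathbf e}
\newcommand{\p}{\mathbf p}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{RHP}{Riemann--Hilbert problem}[section]
\numberwithin{equation}{section}

\title{\bfseries The focusing coupled nonlinear Schr\"odinger equation with nonzero boundary conditions: the central region and trapping of the orthogonal component}
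\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long-time behavior of the $N$-component focusing coupled nonlinear Schr\"odinger equation on a nonzero background in the central region $x=O(\log t)$. The boundary vectors need not be parallel, and discrete spectrum is allowed. For generic data that are constant outside a bounded interval, the solution there is a sum of two trains of bright solitons, up to an error $O(t^{-1/2})$. Each soliton has its own time-independent polarization, given by a Schur-type recursion at the branch point. For parallel boundary conditions, Zhang, Geng, Xue and Jia recently showed that the component orthogonal to the background is $O(t^{-1/2})$ on rays $x/t\neq0$. We prove that, unless it vanishes identically, this component does not decay in the uniform norm. A positive part of its mass is trapped in the polarizations of the central solitons, and we compute that part exactly. For weak perturbations, it is the mass of the Fourier modes whose wavenumber is smaller than the background amplitude. The proof combines the Deift--Zhou method with Blaschke--Potapov products and a Parseval identity in the Hardy space.
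\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

This paper concerns the focusing coupled nonlinear Schr\"odinger (CNLS) equation of Manakov~\cite{Man},
\begin{equation}\label{cnls}
\ii\q_t+\q_{xx}+2(|\q|^2-1)\q=0,\qquad \q(x,t)\in\C^N,\quad N\ge2,
\end{equation}
with the nonzero boundary conditions (NZBCs)
\begin{equation}\label{bc}
\lim_{x\to\pm\infty}\q(x,t)=\e_\pm,\qquad |\e_\pm|=1 .
\end{equation}
A background of amplitude $q_0$ is recovered by the scaling $q_0\q(q_0x,q_0^2t)$. The NZBCs are \emph{parallel} if $\e_-$ is a multiple of $\e_+$.

The background is modulationally unstable. For the scalar equation, Biondini and Mantzavinos~\cite{BM} described the nonlinear stage of the instability by applying the Deift--Zhou method~\cite{DZ} to a Riemann--Hilbert (RH) problem. A modulated elliptic wave fills the wedge $0<|x|<4\sqrt2\,t$, and plane waves lie outside it. Discrete spectrum was added in~\cite{BLM21}, and the edges of the wedge were resolved in~\cite{ZGW}.

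For $N=2$ and parallel NZBCs, the inverse scattering transform is due to Kraus, Biondini and Kova\v ci\v c~\cite{KBK}. Zhang, Geng, Xue and Jia~\cite{ZGXJ} asked whether the component orthogonal to the background enters the leading long-time behavior. For solitonless, compactly supported perturbations, they found it to be $O(t^{-1/2})$ in the plane-wave, elliptic-wave and Painlev\'e regions. They concluded that the leading term is a scalar wave times the background vector. Their theorems, like the scalar ones above, keep $x/t$ away from $0$.

We show that the answer is the opposite at the center of the wedge. The main points are as follows.
\begin{itemize}
\item We obtain the asymptotics for $x=O(\log t)$. The result holds for every $N\ge2$, for parallel and non-parallel NZBCs, and with arbitrary eigenvalues and spectral singularities off the imaginary axis.
\item For parallel NZBCs and generic data, the leading term is parallel to the background \emph{only if} the initial datum is. In every other case the orthogonal component does not decay.
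\item We prove an exact sum rule for the orthogonal mass that remains at the center.
\end{itemize}

Several ingredients come from earlier work. Logarithmically spaced solitons generated by a branch point were found by Kotlyarov and Khruslov~\cite{KK} for the scalar equation with step-like data. Bertola and Minakov~\cite{BeM} derived such trains for the modified KdV equation from a Laguerre parametrix, which we also use. Biondini, Li and Mantzavinos~\cite{BLM16} inferred from the scalar elliptic formula that the peaks in the wedge approach $\sech$ solitons. Our recursion for the polarizations is a vector form of Schur's algorithm, known as layer stripping in nonlinear Fourier analysis, where it comes with Plancherel identities~\cite{TT,AMT}. Building the RH problem from an entire solution of the Lax pair follows Bilman and Miller~\cite{BiM}.

\subsection{The orthogonal component}

For parallel NZBCs, put $\mathbf a^\perp=(I-\e_+\e_+^\dagger)\mathbf a$ for $\mathbf a\in\C^N$. The function $\q^\perp$ solves a linear Schr\"odinger equation with the real potential $2(|\q|^2-1)$. Hence the orthogonal mass
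\[
\m=\int_\R|\q^\perp(x,t)|^2\dd x
\]
is conserved. Linearizing about the background removes the potential, so linear theory predicts that every Fourier mode $e^{\ii Kx}$ of $\q^\perp$ disperses. Corollary~\ref{cor} shows that the instability defeats this prediction for $|K|<1$, however weak the perturbation.

\subsection{Main results}

Throughout, $\q$ is a smooth solution of \eqref{cnls}--\eqref{bc} on $\R\times[0,\infty)$. We suppose that $\q-\e_\pm$ and its derivatives decay faster than any power as $x\to\pm\infty$, locally uniformly in $t$. As in~\cite{ZGXJ}, the solution is taken as given. In terms of $u=e^{2\ii t}\q$, the Lax pair is
\begin{equation}\label{lax}
\Psi_x=(-\ii kJ+\mathcal Q)\Psi,\qquad
\Psi_t=\bigl(-2\ii k^2J+2k\mathcal Q+\ii J(\mathcal Q_x-\mathcal Q^2)\bigr)\Psi,
\end{equation}
where $J=\diag(I_N,-1)$ and $\mathcal Q=\left(\begin{smallmatrix}0&u\\-u^\dagger&0\end{smallmatrix}\right)$.

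\medskip\noindent
\textbf{\textit{Direct scattering.}}
Suppose that $\q(x,0)=\e_\pm$ for $\pm x\ge L$. On the curve $\lambda^2=k^2+1$, set
\[
\beta=\ii(k-\lambda),\qquad d=1-\beta^2,\qquad g^\sharp(k,\lambda)=g(\bar k,\bar\lambda)^\dagger .
\]
Unless stated otherwise, $\lambda$ is the branch with cut $[-\ii,\ii]$ and $\lambda\sim k$ at infinity. Let the columns of the $N\times(N-1)$ matrix $E_\pm$ be an orthonormal basis of the orthogonal complement of $\e_\pm$. Let $y_\pm,\phi_\pm,Z_\pm$ solve the $x$-equation at $t=0$, with
\begin{equation}\label{jost}
y_\pm=\binom{\beta\e_\pm}{1}e^{\ii\lambda x},\qquad
\phi_\pm=\binom{\e_\pm}{\beta}e^{-\ii\lambda x},\qquad
Z_\pm=\binom{E_\pm}{0}e^{-\ii kx},\qquad \pm x\ge L .
\end{equation}
These functions are analytic on the whole affine curve. They are evaluated at $x=0$ unless $x$ is indicated. Define
\[
C_\pm=\phi_\pm\e_\pm^\dagger+Z_\pm E_\pm^\dagger,\qquad
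G_\pm=I-\beta^2\e_\pm\e_\pm^\dagger,\qquad
G=C_+^\sharp C_-,\qquad \Delta=y_-^\sharp y_+ .
\]
On the imaginary axis, a quantity with subscript $\pm$ is evaluated with the limit $\lambda_\pm$ of $\lambda$ from the side $\pm\Ree k>0$. Thus $\lambda_-=-\lambda_+$ on $[-\ii,\ii]$.

\begin{assumption}\label{ass}
{\rm(i)} There is $L>0$ such that $\q(x,0)=\e_\pm$ for $\pm x\ge L$.
{\rm(ii)} $\Delta(k)\ne0$ for $k\in\ii[0,\infty)$.
\end{assumption}

\begin{remark}
Condition {\rm(i)} is also imposed in~\cite{ZGXJ}. Condition {\rm(ii)} excludes eigenvalues on $\ii(1,\infty)$, a resonance at $\ii$, and zeros of a reflection coefficient on $\ii[0,1)$. Appendix~\ref{appC} shows that it is open and dense, and that it is compatible with the spectral assumptions of~\cite{ZGXJ}.
\end{remark}

\noindent
\textbf{\textit{The polarizations.}}
Let $Q_\pm=\{\Imm k>0,\ \pm\Ree k>0\}$. The following problem does not involve $x$ or $t$. It is uniquely solvable by Lemma~\ref{lemF}.

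\begin{RHP}\label{rhpF}
Find $N\times N$ matrices $F_\pm(k)$ with these properties.
\begin{enumerate}
\item[(i)] $F_\pm$ is analytic in $Q_\pm$, continuous on $\overline{Q_\pm}\setminus\{0\}$, and bounded with bounded inverse.
\item[(ii)] $F_+=GF_-$ on $\ii\R_+$, $F_+F_+^\dagger=G_+$ on $\R_+$, and $F_-F_-^\dagger=G_-^{-1}$ on $\R_-$.
\item[(iii)] $F_\pm(k)\to I$ as $k\to\infty$.
\end{enumerate}
\end{RHP}

Put $f_\pm=1/\det F_\pm$. For $k\in Q_+$, define
\begin{equation}\label{vdef}
v^+(k)=\frac{F_+(k)^{-1}\e_+}{f_+(k)},\quad
v^-(k)=\bigl((f_-F_-)(-\bar k)\bigr)^\dagger\e_-,\quad
\kappa^+=f_+(\ii)^2,\quad \kappa^-=\overline{f_-(\ii)}^{\,-2}.
\end{equation}
By Lemma~\ref{lemv}, $v^\pm$ extend analytically to $\C_+$ and $v^\pm(\ii)\neq0$. Starting from $v_0^\pm=v^\pm$, let $\Pi_n^\pm$ be the orthogonal projection onto $v_n^\pm(\ii)$, and set
\begin{equation}\label{schur}
v_{n+1}^\pm=\Pi_n^\pm v_n^\pm+b^{-1}(I-\Pi_n^\pm)v_n^\pm,\qquad b(k)=\frac{k-\ii}{k+\ii}.
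\end{equation}
Each $v_n^\pm$ is analytic in $\C_+$. It is nonzero at $\ii$, because $\Pi_n^\pm v_{n+1}^\pm(\ii)=v_n^\pm(\ii)$. Define
\begin{align}
\p_n^\pm&=(-1)^{n+1}e^{\ii\pi/4}\frac{\kappa^\pm v_n^\pm(\ii)}{|\kappa^\pm v_n^\pm(\ii)|},\label{pn}\\
x_n^\pm(t)&=\Bigl(n+\frac34\Bigr)\log(16t)-\frac12\log\Bigl(\frac2\pi\,n!\,\Gamma\bigl(n+\tfrac32\bigr)\,|\kappa^\pm v_n^\pm(\ii)|\Bigr).\label{xn}
\end{align}

\noindent
\textbf{\textit{Long-time asymptotic results.}}

\begin{theorem}[Central asymptotics]\label{thm1}
Let Assumption~\ref{ass} hold, and fix an integer $n_0\ge1$. Then, as $t\to\infty$, uniformly for $|x|\le n_0\log t$,
\begin{equation}\label{main}
\q(x,t)=2e^{2\ii t}\sum_{n=0}^{n_0-1}\Bigl[\p_n^+\sech2\bigl(x-x_n^+(t)\bigr)+\p_n^-\sech2\bigl(x+x_n^-(t)\bigr)\Bigr]+O(t^{-1/2}).
\end{equation}
Moreover, $\sum_{n\ge0}\bigl(1-|\e_\pm^\dagger\p_n^\pm|^2\bigr)<\infty$.
\end{theorem}

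For non-parallel NZBCs, the polarization therefore turns from the direction of $\e_-$ to that of $\e_+$ along a chain of separated solitons. To treat the parallel case, define
\begin{equation}\label{Rdef}
R(k)=\frac{|Z_-^\dagger y_+|^2}{d}\quad(k>0),\qquad R(k)=\frac{|Z_+^\dagger y_-|^2}{d}\quad(k<0).
\end{equation}
Let $k_j$ run, with multiplicity, over the zeros of the vector $(\adj G)\e_+$ in $Q_-$ and of the vector $\e_-^\dagger\adj G$ in $Q_+$. These finitely many points are discrete eigenvalues, so there are none for solitonless data.

\begin{theorem}[Trapping of the orthogonal component]\label{thm2}
Let the NZBCs be parallel and let Assumption~\ref{ass} hold. Then the limit
\[
\m_{\rm tr}=\lim_{n_0\to\infty}\lim_{t\to\infty}\int_{|x|\le n_0\log t}|\q^\perp(x,t)|^2\dd x
\]
exists, and
\begin{equation}\label{sumrule}
\m_{\rm tr}=4\sum_{\pm}\sum_{n\ge0}|(\p_n^\pm)^\perp|^2
=\m+\frac1\pi\int_\R\log\bigl(1-R(k)\bigr)\dd k-4\sum_j\Imm k_j .
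\end{equation}
If $\q^\perp(\cdot,0)\not\equiv0$, then $\m_{\rm tr}>0$, and
\begin{equation}\label{nodecay}
\liminf_{t\to\infty}\|\q^\perp(\cdot,t)\|_{L^\infty}\ge2\max_{n,\pm}|(\p_n^\pm)^\perp|>0 .
\end{equation}
\end{theorem}

\begin{corollary}[Weak perturbations]\label{cor}
Let $\q(x,0)=\e_++\delta\mathbf g(x)$, with $\mathbf g\in C_c^\infty$ fixed. As $\delta\to0$ through positive values for which Assumption~\ref{ass} holds,
\[
\m_{\rm tr}=\frac{\delta^2}{2\pi}\int_{|K|<1}|\widehat{\mathbf g}^\perp(K)|^2\dd K+O(\delta^3),\qquad
\widehat{\mathbf g}(K)=\int_\R\mathbf g(x)e^{-\ii Kx}\dd x .
\]
\end{corollary}

\begin{remark}
Theorem~\ref{thm2} does not contradict the theorems of~\cite{ZGXJ}. It shows that their bound on $\q^\perp$ cannot be uniform in $x$. For $N=2$ and $k>0$, the function $1/(1-R(-k))$ is the function $h(k)$ that fixes the amplitude of the orthogonal radiation in~\cite[Section~3]{ZGXJ}. We do not treat the intermediate range $\log t\ll|x|\ll t$.
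\end{remark}

\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec2} solves RH problem~\ref{rhpF} and studies the functions $v^\pm$.
\item Section~\ref{sec3} contains the steepest-descent analysis and proves \eqref{main}.
\item Section~\ref{sec4} proves the summability in Theorem~\ref{thm1}, then Theorem~\ref{thm2} and Corollary~\ref{cor}.
\item The appendices record two model problems and discuss Assumption~\ref{ass}.
\end{itemize}

\noindent
\textbf{\textit{Notation.}}
Matrices of size $N+1$ are written in blocks of sizes $N$ and $1$, and $M_{12}$ is the upper right block. The adjugate of $G$ is $\adj G$. The symbols $H^2$ and $H^\infty$ denote the scalar or vector Hardy spaces of $\C_+$, and $\|\cdot\|$ is the norm of $L^2(\R)$. Constants may depend on the datum and on $n_0$.

\section{Riemann--Hilbert formulation}\label{sec2}

\subsection{Jost eigenfunctions}

Both coefficient matrices in \eqref{lax} change sign under $\sharp$. Hence $\psi_1^\sharp\psi_2$ is constant for any two solutions $\psi_1,\psi_2$. Since $\beta^\sharp=-\beta$, formula \eqref{jost} gives, for either subscript,
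\begin{equation}\label{orth}
\begin{gathered}
C_\pm^\sharp y_\pm=0,\qquad y_\pm^\sharp y_\pm=d,\qquad C_\pm^\sharp C_\pm=G_\pm,\qquad C_\pm^\sharp\phi_\pm=d\,\e_\pm,\\
I-d^{-1}y_\pm y_\pm^\sharp=C_\pm G_\pm^{-1}C_\pm^\sharp=Z_\pm Z_\pm^\sharp+d^{-1}\phi_\pm\phi_\pm^\sharp .
\end{gathered}
\end{equation}
The change of sheet $\lambda\mapsto-\lambda$ fixes $Z_\pm$ and inverts $\beta$. We have
\begin{equation}\label{sheet}
\phi_\pm(k,\lambda)=\beta\,y_\pm(k,-\lambda),\qquad d/\beta=2\ii\lambda .
\end{equation}
Allow independent branches $\lambda_\pm$ for the two subscripts, with corresponding values $d_\pm$ of $d$. Abel's identity gives $\det(C_\pm,y_\pm)=d_\pm$. Multiplying $(C_-,y_+)$ on the left by $(C_\pm,y_\pm)^\sharp$ produces block triangular matrices. Their determinants show that
\begin{equation}\label{detG}
\det G=\det(C_-,y_+)=\Delta .
\end{equation}

The transfer matrix of the $x$-equation over an interval of length $\ell\le L$ is $e^{-\ii k\ell J}+O(|k|^{-1}e^{\ell|\Imm k|})$. Hence, as $k\to\infty$,
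\begin{equation}\label{largek}
C_\pm=\binom I0+O\bigl(|k|^{-1}e^{2L|\Imm k|}\bigr),\qquad
y_\pm=\binom01+O\bigl(|k|^{-1}e^{2L|\Imm k|}\bigr).
\end{equation}
The exponential factor is absent for $C_-,y_+$ in $\overline{\C_+}$ and for $C_+,y_-$ in $\overline{\C_-}$. In particular, $G=I+O(k^{-1})$ in $\overline{\C_+}$.

Let $\Psi(x,t,k)$ solve \eqref{lax} with $\Psi(0,0,k)=I$. It is entire in $k$ and satisfies $\Psi^\sharp\Psi=I$. Put $\theta=kx+2k^2t$.

\begin{lemma}\label{lemt}
For fixed $(x,t)$, as $k\to\infty$ in $\overline{\C_+}$,
\[
\Psi C_-e^{\ii\theta}=\binom I0+O(k^{-1}),\qquad
\Psi y_+e^{-\ii\theta}=\binom{u/(2\ii k)+O(k^{-2})}{1+O(k^{-1})}.
\]
\end{lemma}

\begin{proof}
The coefficients of the $t$-equation are bounded in $x$. So for large $k\in\C_\pm$, the solution $\Psi y_\pm$ decays as $x\to\pm\infty$ at every time. It is therefore a multiple of the unique decaying Jost solution of $u(\cdot,t)$. This extends to real $k$ by continuity. The standard large-$k$ expansion of that Jost solution from its Volterra equation (see~\cite{KBK}; the argument does not depend on $N$) gives
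\[
\Psi y_\pm\parallel\binom{u/(2\ii k)+O(k^{-2})}{1},\qquad k\in\overline{\C_\pm},
\]
locally uniformly in $(x,t)$. Since $(\Psi y_-)^\sharp\Psi C_-=0$, the upper and lower blocks of $\Psi C_-$ satisfy
\begin{equation}\label{ratio}
(\Psi C_-)_2=\Bigl(\frac{u^\dagger}{2\ii k}+O(k^{-2})\Bigr)(\Psi C_-)_1,\qquad k\in\overline{\C_+}.
\end{equation}
Insert these relations into \eqref{lax}. The terms of order one cancel, so $(\Psi C_-)_1e^{\ii\theta}$ and $(\Psi y_+)_2e^{-\ii\theta}$ satisfy linear equations in $x$ and $t$ with coefficients $O(k^{-1})$. Their values at $(0,0)$ are given by \eqref{largek}, and the lemma follows.
\end{proof}

\subsection{The matrix conjugation function}

Near $k=0$ we use the analytic branches $\lambda_\pm=\pm(1+k^2)^{1/2}$, so that $d_\pm(0)=2$. Put $a=C_+^\sharp y_-$. By \eqref{orth},
\begin{equation}\label{mono}
\mathcal M:=GG_-^{-1}G^\sharp G_+^{-1}=I-\frac{aa^\sharp G_+^{-1}}{d_-},\qquad
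\frac{a^\sharp G_+^{-1}a}{d_-}=1-\frac{\Delta\Delta^\sharp}{d_+d_-}.
\end{equation}
Since $G_+(0)$ is positive definite, $\mathcal M(0)$ is diagonalizable. Its eigenvalues are $1$, repeated $N-1$ times, and
\[
e^{2\pi\nu}:=|\Delta(0)|^2/4\in(0,1].
\]
So $\mathcal L=(2\pi\ii)^{-1}\log\mathcal M$ is analytic near $0$. At $k=0$,
\begin{equation}\label{eig}
\mathcal La=-\ii\nu a,\qquad a^\sharp G_+^{-1}\mathcal L=-\ii\nu\,a^\sharp G_+^{-1},\qquad \operatorname{tr}\mathcal L=-\ii\nu .
\end{equation}
For bounded $\arg k$, the matrices $k^{\pm\mathcal L(0)}$ are bounded. Duhamel's formula then gives $k^{\pm\mathcal L(k)}=k^{\pm\mathcal L(0)}+O(|k\log k|)$.

\begin{lemma}\label{lemF}
RH problem~\ref{rhpF} has a unique solution. It satisfies $F_\pm=I+O(|k|^{-3/4})$ at infinity and is H\"older continuous of order $1/2$ near $\ii$. Near $0$, we have $F_+=k^{\mathcal L(k)}\Xi(k)$ with $\Xi$ analytic and invertible.
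\end{lemma}

\begin{proof}
Consider locally bounded vector functions $h=(h_1,\dots,h_4)$, with $h_j$ analytic in the $j$th quadrant, such that
\[
h_1=G_+h_4\ \text{on }\R_+,\quad h_1=Gh_2\ \text{on }\ii\R_+,\quad
h_3=G_-h_2\ \text{on }\R_-,\quad h_3=G^\sharp h_4\ \text{on }\ii\R_- .
\]
The jumps are invertible by \eqref{detG} and Assumption~\ref{ass}. Near every point of the Riemann sphere there is a matrix solution that is bounded with bounded inverse. This is trivial at a point of a single ray where the jump is analytic. The other points are handled as follows.
\begin{itemize}
\item At $\pm\ii$ the jump is of class $C^{1/2}$, and it has a local factorization in that class~\cite{CG}.
\item At $\infty$ all four jumps equal $I$ and are Lipschitz in $1/k$. After a cutoff, a Neumann series in $C^{3/4}$ gives a local solution.
\item At $0$ the four relations amount to $h_1(ke^{2\pi\ii})=\mathcal M(k)h_1(k)$, which is solved by $k^{\mathcal L(k)}$.
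\end{itemize}
Two such local solutions differ by an analytic right factor. Thus the functions $h$ are the sections of a holomorphic vector bundle of rank $N$. By Grothendieck's theorem~\cite{Gr}, this bundle is a sum of line bundles, of degrees $m_1,\dots,m_N$.

We now argue as in Zhou's vanishing lemma~\cite{Zh}. For sections $h,h'$, the function $h^\sharp h'$ has no jumps, so it is analytic. This pairing is nondegenerate. It identifies the dual bundle with the conjugate of the bundle under $k\mapsto\bar k$, which has degree $\sum m_j$. Hence $\sum m_j=0$.

If some $m_j$ were positive, there would be a global section $h\not\equiv0$ with $h(\infty)=0$. Then $h^\sharp h\equiv0$ by Liouville's theorem. But $h^\sharp h=h_4^\dagger G_+h_4$ on $\R_+$, where $G_+$ is positive definite. This forces $h\equiv0$. So every $m_j$ is zero.

There is therefore a unique global frame $F$ with $F(\infty)=I$, and $F^\sharp F\equiv I$. Its restrictions to $Q_\pm$ solve RH problem~\ref{rhpF}, and they inherit the regularity of the local solutions. Conversely, any solution extends by $F^\sharp F=I$ to such a frame.
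\end{proof}

\subsection{The polarization functions}

We first record the effect of the symmetry $\widetilde\q(x,t)=\q(-x,t)$. From \eqref{jost},
\[
\widetilde C_\pm(k)=JC_\mp(-k),\qquad \widetilde y_\pm(k)=-Jy_\mp(-k),\qquad \widetilde G(k)=G(-\bar k)^\dagger .
\]
So Assumption~\ref{ass} is preserved, and uniqueness gives $\widetilde F_\pm(k)=(F_\mp(-\bar k)^\dagger)^{-1}$. Consequently,
\begin{equation}\label{refl}
\widetilde v^\pm=v^\mp,\qquad \widetilde\kappa^\pm=\kappa^\mp,\qquad \widetilde R(k)=R(-k).
\end{equation}
From now on we write $v=v^+$, $v_n=v_n^+$, $\Pi_n=\Pi_n^+$ and $w(k)=v^-(-\bar k)^\dagger$.

\begin{lemma}\label{lemv}
The functions $v,w$ extend to elements of $H^\infty$ with the following properties.
\begin{enumerate}
\item[(i)] $v=\e_++O(|k|^{-3/4})$ at infinity. It has finitely many zeros in $\overline{\C_+}$, none on the imaginary axis. After division by a factor $(k-k_*)/(k+\ii)$ for each zero $k_*$, its norm is bounded above and below. The same holds for $v^-$, with limit $\e_-$.
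\item[(ii)] The zeros of $v$ and $w$ in $\C_+$ are the points $k_j$, and $wv=\e_-^\dagger(\adj G)\e_+$.
\item[(iii)] On $\R_+$, $|v|=1$ and $|w|^2=1-R$. On $\R_-$, $|w|=1$ and $|v|^2=1-R$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $Q_+$ we have $v=(\adj F_+)\e_+$. The vector $(\adj G)\e_+$ consists of the maximal minors of $E_+^\dagger G=Z_+^\sharp C_-$, up to unimodular constants. So it does not involve $\lambda_+$. Define $v=(\adj F_-)(\adj G)\e_+$ in $Q_-$. The two definitions agree on $\ii\R_+$, and Morera's theorem gives analyticity in $\C_+$.

The vector $(\adj G)\e_+$ is analytic on the curve and tends to $\e_+$ at infinity in $\overline{\C_+}$. It is nonzero on $\ii[0,\infty)$ by \eqref{detG}. Together with \eqref{refl}, this proves (i).

Likewise, $w=f_-\e_-^\dagger F_-$ in $Q_-$ and $w=f_+\e_-^\dagger(\adj G)F_+$ in $Q_+$. This proves (ii).

On $\R_+$, $|v|^2=d\,\e_+^\dagger G_+^{-1}\e_+=1$. On $\R_-$, we have $v=\adj(GF_-)\e_+$. The Cauchy--Binet formula and \eqref{orth} give
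\[
|v|^2=\det\bigl(Z_+^\dagger C_-G_-^{-1}C_-^\dagger Z_+\bigr)=\det\bigl(I-d^{-1}Z_+^\dagger y_-y_-^\dagger Z_+\bigr)=1-R .
\]
The formulas for $|w|$ follow from \eqref{refl}.
\end{proof}

The recursion \eqref{schur} is encoded by the Blaschke--Potapov products
\begin{equation}\label{WU}
W_n=\bigl(\Pi_0+b(I-\Pi_0)\bigr)\cdots\bigl(\Pi_{n-1}+b(I-\Pi_{n-1})\bigr),\qquad U_n=b^nW_n^{-1}.
\end{equation}
Both are analytic in $\C_+$, unitary on $\R$ and equal to $I$ at infinity. They satisfy
\begin{equation}\label{Uv}
v=W_nv_n,\qquad U_nv=b^nv_n,\qquad \det U_n=b^n .
\end{equation}

\section{Long-time asymptotics in the central region}\label{sec3}

By \eqref{refl}, it suffices to take $x\ge0$. We fix $n\in\{0,\dots,n_0-1\}$ and assume that $t$ is large and
\begin{equation}\label{zone}
n\log t\le x\le(n+1)\log t .
\end{equation}

\subsection{Opening of lenses}

Since $|e^{2\ii\theta}|=e^{-(2x+8t\Ree k)\Imm k}$, the factor $e^{\pm2\ii\theta}$ decays inside $Q_\pm$. Fix a small $\epsilon>0$, and introduce the following contours and regions.
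\begin{itemize}
\item $\gamma_\pm$ is the segment from $0$ to $\epsilon(\pm1+\ii)$ together with the vertical ray above that point. We orient $\gamma_-$ toward $0$ and $\gamma_+$ away from $0$.
\item $\Gamma_-=[\ii-\epsilon,\ii]$ and $\Gamma_+=[\ii,\ii+\epsilon]$ are oriented to the right.
\item $\Omega_0$ is the region between $\gamma_-$ and $\gamma_+$, with $\Gamma_\pm$ removed. $\Omega_\pm$ is the region between $\gamma_\pm$ and $\R_\pm$.
\end{itemize}
In $\Omega_0$, take $\lambda_\pm=\lambda$ above the cuts $\Gamma_\pm$, and $\lambda_\pm=\pm(1+k^2)^{1/2}$ below them. For small $\epsilon$, $\Delta$ is bounded away from zero in $\Omega_0$. The relation $F_+=GF_-$ then continues both $F_\pm$ to $\Omega_0$, and $f_-=\Delta f_+$. Quantities with subscript $\pm$ are analytic across $\Gamma_\pm$ and jump across $\Gamma_\mp$.

In $\C_+$, define
\begin{equation}\label{Mdef}
M=\Psi Ae^{\ii\theta J},\qquad
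A=\begin{cases}
(C_+G_+^{-1}F_+,\ y_+f_+),&k\in\Omega_+,\\
(C_-F_-,\ y_+f_+),&k\in\Omega_0,\\
(C_-F_-,\ y_-f_-/d_-),&k\in\Omega_- .
\end{cases}
\end{equation}
By \eqref{orth} and RH problem~\ref{rhpF}, $M$ is unitary on $\R\setminus\{0\}$. We extend it to $\C_-$ by $M^\sharp M=I$, so it has no jump on $\R$. The formulas in $\Omega_\pm$ contain no division by $\Delta$. This is why eigenvalues off the imaginary axis produce no poles.

\begin{proposition}\label{propM}
The matrix $M$ is bounded and tends to $I$ at infinity, and $u=2\ii\lim_{k\to\ii\infty}kM_{12}$. In $\C_+$, its left and right boundary values satisfy $M^+=M^-V$, where
\[
V=\begin{pmatrix}I&0\\ r_+e^{2\ii\theta}&1\end{pmatrix}\ \text{on }\gamma_+\cup\Gamma_+,\qquad
V=\begin{pmatrix}I&r_-e^{-2\ii\theta}\\0&1\end{pmatrix}\ \text{on }\gamma_-\cup\Gamma_- .
\]
The coefficients are
\begin{align}
r_+&=-f_-^{-1}a^\sharp G_+^{-1}F_+\ \text{ on }\gamma_+,&
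r_-&=-d_-^{-1}f_-F_+^{-1}a\ \text{ on }\gamma_-,\label{rg}\\
r_+&=O(|k-\ii|^{1/2})\ \text{ on }\Gamma_+,&
r_-&=-2\ii\lambda f_+^{\rm up}f_+^{\rm low}\,v\ \text{ on }\Gamma_-,\label{rG}
\end{align}
where {\rm up} and {\rm low} refer to the two sides of $\Gamma_-$. On the conjugate contours the jump is $V^\sharp$.
\end{proposition}

\begin{proof}
By \eqref{orth}, in $\Omega_0$ we have
\begin{equation}\label{Ainv}
A^{-1}=\binom{F_+^{-1}C_+^\sharp}{f_-^{-1}y_-^\sharp}.
\end{equation}
Multiplying \eqref{Ainv} by the value of $A$ on the other side of each contour gives the triangular form of $V$, and also \eqref{rg}. The bound on $\Gamma_+$ holds because $A=A(\ii)+O(|k-\ii|^{1/2})$ on both sides.

On $\Gamma_-$, $\lambda_+$ equals $\lambda$ on the upper side and $-\lambda$ on the lower side. By \eqref{orth} and \eqref{sheet}, $C_+^\sharp(k,-\lambda)y_+(k,\lambda)=-2\ii\lambda\e_+$. Thus $r_-=-2\ii\lambda f_+^{\rm up}(F_+^{\rm low})^{-1}\e_+$. This is \eqref{rG}, since $F_+^{-1}\e_+=f_+v$ throughout $\Omega_0$.

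For large $k$, the formula for $M$ in $\Omega_0$ extends to all of $\overline{\C_+}$. By Lemmas~\ref{lemt} and~\ref{lemF}, it tends to $I$ there and gives the formula for $u$. In $\Omega_\pm$, $M$ is this extension times $V^{-1}$, with $r_\pm$ given by \eqref{rg}. By \eqref{largek},
\begin{equation}\label{tail}
r_\pm e^{\pm2\ii\theta}=O\bigl(|k|^{-1}e^{(2L+2x-8\epsilon t)\Imm k}\bigr),\qquad k\to\infty\text{ in }\overline{\Omega_\pm}.
\end{equation}
This is $O(k^{-1})$ for large $t$.
\end{proof}

Let $D(0)=\{|k|<\epsilon\}$ and $D(\pm\ii)=\{|k\mp\ii|<\epsilon/2\}$. Outside these disks, \eqref{zone} and \eqref{tail} show that $V-I=O(e^{-c_0t})$ in $L^1\cap L^\infty$, for some $c_0>0$.

\subsection{The local model near $0$}

Lemma~\ref{lemF}, \eqref{eig} and \eqref{rg} give
\[
r_\pm=\varrho_\pm k^{\mp2\ii\nu}+O(|k\log k|),\qquad 0\le\arg k\le3\pi/4,
\]
with a constant row $\varrho_+$ and a constant column $\varrho_-$. On $\R_+$ we have $F_+^\dagger G_+^{-1}=F_+^{-1}$ and $|f_+|^2=1/d_+$. Hence $r_-=|\Delta|^2r_+^\dagger/(d_+d_-)$ there. Also, $r_+r_-\to1-e^{2\pi\nu}$ as $k\to0$, by \eqref{mono}. Therefore
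\[
\varrho_-=\frac{\varrho_+^\dagger}{1+|\varrho_+|^2},\qquad \nu=-\frac1{2\pi}\log(1+|\varrho_+|^2).
\]

Let $V^0$ be obtained from $V$ by replacing $r_\pm e^{\pm2\ii\theta}$ with $\varrho_\pm k^{\mp2\ii\nu}e^{\pm4\ii k^2t}$. Choose a unitary change of basis in $\C^N$ that takes $(8t)^{\ii\nu}\varrho_+$ to $(|\varrho_+|,0,\dots,0)$. In the variable $\zeta=\sqrt{8t}\,k$, the matrix $V^0$ becomes the jump of Appendix~\ref{appA}, placed in rows and columns $1$ and $N+1$. We obtain a matrix $M^0$ with jump $V^0$. It is uniformly bounded together with its inverse, and
\begin{equation}\label{match0}
M^0=I+O(t^{-1/2})\quad\text{on }\partial D(0).
\end{equation}
On the rays in $D(0)$, we have $|V-V^0|\le C|k|(|\log|k||+\log t)e^{-2t|k|^2}$. Consequently,
\begin{equation}\label{est0}
\|V-V^0\|_{L^p}\le Ct^{-\frac12-\frac1{2p}}\log t,\qquad p=1,2,\infty .
\end{equation}

\subsection{The local model near $\ii$}

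Put $z=k-\ii$ and $\zeta=8tz$. By \eqref{rG}, $r_-e^{-2\ii\theta}=\varpi v$ on $\Gamma_-$, with a scalar weight $\varpi$. The key fact is that the direction $v$ is analytic at the branch point, although $\varpi$ is not. On $\Gamma_-$,
\[
\lambda=e^{3\pi\ii/4}|2z|^{1/2}(1+O(z)),\qquad -2\ii\theta=2x+4\ii t+\zeta-2\ii xz-4\ii tz^2 .
\]
Set $\Lambda=e^{\ii\pi/4}\kappa^+e^{2x+4\ii t}t^{-1/2}$. Lemma~\ref{lemF} and \eqref{rG} give
\begin{equation}\label{weights}
\frac{\varpi}{\Lambda}=|\zeta|^{1/2}e^{\zeta}\Bigl(1+O\Bigl(\frac{1+\zeta^2}{t^{1/2}}\Bigr)\Bigr)\ \text{on }\Gamma_-,\qquad
\Lambda r_+e^{2\ii\theta}=O(t^{-1}\zeta^{1/2}e^{-\zeta})\ \text{on }\Gamma_+ .
\end{equation}

Since $v(\ii)\ne0$, for small $\epsilon$ there is an invertible analytic matrix $H(k)$ on $|z|\le\epsilon$ with $Hv=(1,0,\dots,0)^{\mathsf T}$. Let $\mathcal H=\diag(H,1)$ and $\sigma=\diag(1,0,\dots,0,-1)$. Let $\sigma_+$ be the matrix whose only nonzero entry is a $1$ in position $(1,N+1)$. Then $\mathcal HV\mathcal H^{-1}=I+\varpi\sigma_+$ on $\Gamma_-$.

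\begin{lemma}\label{lemY}
There is an invertible bounded matrix $Y$ in $D(\ii)$, analytic off $\Gamma_\pm$ and with jump $\mathcal HV\mathcal H^{-1}$, such that
\begin{equation}\label{Ymatch}
\Bigl(I-\frac cz\sigma_+\Bigr)Yz^{-n\sigma}=I+O(t^{-1/2})\quad\text{on }\partial D(\ii).
\end{equation}
Here $c$ does not depend on $k$, and
\begin{equation}\label{cdef}
c=\frac{\ii\,n!\,\Gamma(n+\frac32)}{2\pi}\,\frac{\Lambda}{(8t)^{2n+1}}\bigl(1+O(t^{-1/2})\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $D_1=\diag(\Lambda I_N,1)$ and $D_2=(8t)^{-n\sigma}D_1$. We look for $Y=D_2\widehat Y(\zeta)D_1^{-1}$. The matrix $\widehat Y$ must have jump $D_1^{-1}\mathcal HV\mathcal H^{-1}D_1$ on $(-8\epsilon t,8\epsilon t)$, and we require $\widehat Y\zeta^{-n\sigma}\to I$ at infinity.

Place the Laguerre matrix $Y^{\rm L}$ of Appendix~\ref{appB} in rows and columns $1$ and $N+1$. By \eqref{weights}, the jump of $\widehat Y(Y^{\rm L})^{-1}$ is $I+O(t^{-1/2}e^{-|\zeta|/2})$ on $\R$. It is H\"older continuous on $(-8\epsilon t,8\epsilon t)$ and analytic near $\zeta=\pm4\epsilon t$. Small-norm theory gives $\widehat Y$. Expanding the Cauchy integral, we find that, uniformly on $|\zeta|=4\epsilon t$,
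\[
\widehat Y\zeta^{-n\sigma}=I+\widehat Y_1\zeta^{-1}+O(t^{-2}),\qquad \widehat Y_1=Y_1^{\rm L}+O(t^{-1/2}).
\]
Rows $2,\dots,N$ of every jump are rows of the identity. By uniqueness, the same is true of $\widehat Y$.

Define $c=(8t)^{-2n-1}\Lambda(\widehat Y_1)_{1,N+1}$. Then \eqref{cdef} holds. By \eqref{zone},
\begin{equation}\label{csize}
C^{-1}t^{-3/2}\le|c|\le Ct^{1/2}.
\end{equation}
We have $Yz^{-n\sigma}=D_2\widehat Y\zeta^{-n\sigma}D_2^{-1}$. So on $\partial D(\ii)$, in blocks of sizes $1$, $N-1$, $1$,
\[
Yz^{-n\sigma}=\begin{pmatrix}
1+O(t^{-1})&O(t^{-1})&c/z+O(c/t)\\
0&I&0\\
O(c^{-1}t^{-2})&O(c^{-1}t^{-2})&1+O(t^{-1})
\end{pmatrix}.
\]
Subtracting $c/z$ times the last row from the first and using \eqref{csize} gives \eqref{Ymatch}.
\end{proof}

\subsection{The outer model}

The outer model must reproduce the singularity $z^{n\sigma}\mathcal H$ at $\ii$, and it must be unitary on $\R$. The product $U_n$ provides this. By \eqref{Uv}, the first column of $U_nH^{-1}$ is $b^nv_n$, and $\det U_n=b^n$. Therefore
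\begin{equation}\label{Kdef}
\diag(U_n,b^{-n})=\mathcal Kz^{n\sigma}\mathcal H,\qquad
\mathcal K\sigma_+\mathcal K^{-1}=\begin{pmatrix}0&(k+\ii)^{-2n}v_n\\0&0\end{pmatrix},
\end{equation}
where $\mathcal K$ is analytic and invertible near $\overline{D(\ii)}$, and independent of $(x,t)$.

It remains to absorb the term $c/z$. Put $\mathbf c=(2\ii)^{-2n}c\,v_n(\ii)$. Let $P$ be the orthogonal projection of $\C^{N+1}$ onto $\binom{-\mathbf c}{2\ii}$. Define
\begin{equation}\label{out}
S=(I-P+bP)\diag(I_N,b^{-1}),\qquad M^{\rm out}=S\diag(U_n,b^{-n}).
\end{equation}
These matrices are unitary on $\R$. Outside $D(\pm\ii)$, they and their inverses are bounded uniformly in $\mathbf c$. Since $b=1-2\ii/k+O(k^{-2})$,
\begin{equation}\label{outcoef}
2\ii\lim_{k\to\infty}kM^{\rm out}_{12}=\frac{8\ii\,\mathbf c}{4+|\mathbf c|^2}=2\ii\frac{\mathbf c}{|\mathbf c|}\sech\log\frac{|\mathbf c|}2 .
\end{equation}

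By \eqref{Kdef}, the matrix $S\mathcal K(I-cz^{-1}\sigma_+)\mathcal K^{-1}$ has at most a simple pole at $\ii$, in its last column. The residue is $(I-P)\binom{-\mathbf c}{2\ii}=0$. So this matrix is analytic in $D(\ii)$, and its determinant is $1$. It follows that
\[
M^{\ii}=S\mathcal K\Bigl(I-\frac cz\sigma_+\Bigr)Y\mathcal H
\]
has exactly the jumps of $M$ in $D(\ii)$. By \eqref{Ymatch} and \eqref{Kdef}, on $\partial D(\ii)$,
\begin{equation}\label{matchi}
M^{\ii}(M^{\rm out})^{-1}=S\mathcal K\Bigl[\Bigl(I-\frac cz\sigma_+\Bigr)Yz^{-n\sigma}\Bigr]\mathcal K^{-1}S^{-1}=I+O(t^{-1/2}).
\end{equation}
The matrix $M^{-\ii}=((M^{\ii})^\sharp)^{-1}$ has the same properties in $D(-\ii)$.

\subsection{The small norm RH problem}

Let $M^{\rm app}$ equal $M^{\pm\ii}$ in $D(\pm\ii)$, $M^{\rm out}M^0$ in $D(0)$, and $M^{\rm out}$ elsewhere. The matrix $\mathcal E=M(M^{\rm app})^{-1}$ is bounded, tends to $I$ at infinity, and is analytic in $D(\pm\ii)$. Write its jump as $I+w^{\mathcal E}$. By \eqref{match0}, \eqref{est0} and \eqref{matchi},
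\[
\|w^{\mathcal E}\|_{L^1\cap L^2}\le Ct^{-1/2},\qquad \|w^{\mathcal E}\|_{L^\infty}\le Ct^{-1/2}\log t .
\]
The contour does not depend on $(x,t)$. Small-norm theory~\cite{DZ} therefore gives $\|\mathcal E^--I\|_{L^2}\le Ct^{-1/2}$, and
\begin{equation}\label{E1}
\lim_{k\to\ii\infty}k(\mathcal E-I)=-\frac1{2\pi\ii}\int\mathcal E^-w^{\mathcal E}\dd s=O(t^{-1/2}).
\end{equation}

\subsection{Proof of Theorem~\ref{thm1}}

By Proposition~\ref{propM} and \eqref{E1}, $u$ equals \eqref{outcoef} up to $O(t^{-1/2})$. Formulas \eqref{cdef}, \eqref{pn} and \eqref{xn} give
\[
\tfrac{\ii}{2}\mathbf c=e^{4\ii t}e^{2(x-x_n^+(t))}\,\p_n^+\bigl(1+O(t^{-1/2})\bigr),
\]
where the last factor is a scalar. Hence, in the zone \eqref{zone},
\[
\q=e^{-2\ii t}u=2e^{2\ii t}\p_n^+\sech2\bigl(x-x_n^+(t)\bigr)+O(t^{-1/2}).
\]
Every other soliton in \eqref{main} is centered at a distance of at least $\frac14\log t-C$ from this zone. It thus contributes $O(t^{-1/2})$. This proves \eqref{main}. The summability is proved in Proposition~\ref{pars} below. \qed

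\section{The trapped mass}\label{sec4}

\subsection{A Parseval identity}

Divide $v$ by its Blaschke and outer factors:
\[
\widehat v=\frac v\Theta,\qquad
\Theta(k)=\prod_{k_j\in Q_-}\frac{k-k_j}{k-\bar k_j}\;\exp\Bigl(\frac1{2\pi\ii}\int_{-\infty}^0\frac{\log(1-R(s))}{s-k}\dd s\Bigr).
\]
We have $R=O(k^{-2})$ by \eqref{largek}. The function $1-R$ has finitely many zeros, each of finite order. So $\log(1-R)$ is nonpositive and lies in $L^1\cap L^2$, which implies $1-\Theta\in H^2$. Since $\widehat v-\e_+=(v-\e_+)+(1-\Theta)\widehat v$, Lemma~\ref{lemv} gives
\begin{equation}\label{inner}
\widehat v\in H^\infty,\qquad \inf_{\C_+}|\widehat v|>0,\qquad |\widehat v|=1\text{ on }\R,\qquad \widehat v-\e_+\in H^2 .
\end{equation}
Write $\widehat v^+=\widehat v$, and let $\widehat v^-$ be the same function for the reflected datum.

\begin{proposition}\label{pars}
For parallel or non-parallel NZBCs,
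\[
\sum_{n\ge0}\bigl(1-|\e_\pm^\dagger\p_n^\pm|^2\bigr)=\frac1{4\pi}\|\widehat v^\pm-\e_\pm\|^2 .
\]
\end{proposition}

\begin{proof}
Take the sign $+$ and write $\e=\e_+$. The closed subspaces $W_nH^2$ of $H^2$ decrease with $n$. By \eqref{WU} and \eqref{Uv},
\begin{equation}\label{decomp}
\widehat v-\e=\sum_{j<n}W_j(b-1)(I-\Pi_j)\e+W_n\bigl(v_n/\Theta-\e\bigr).
\end{equation}
The function $b-1=-2\ii/(k+\ii)$ is orthogonal to $bH^2$ and has squared norm $4\pi$. So the $j$th term lies in $W_jH^2\ominus W_{j+1}H^2$. Its squared norm is
\[
4\pi|(I-\Pi_j)\e|^2=4\pi\bigl(1-|\e^\dagger\p_j^+|^2\bigr).
\]
The function $v_n/\Theta-\e$ is bounded and analytic, with boundary values in $L^2$. Hence the last term of \eqref{decomp} lies in $W_nH^2$. It is therefore the orthogonal projection of $\widehat v-\e$ onto $W_nH^2$. It converges to the projection onto $\bigcap_nW_nH^2$, and we must show that this limit is zero.

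Let $g\in\bigcap_nW_nH^2$. Each factor of $W_n$ has rank one at $\ii$, so all $2\times2$ minors of $W_n$ vanish to order at least $n$ there. The same then holds for the minors of the $N\times2$ matrix $(g,\widehat v)$, for every $n$. Thus $g=\varphi\widehat v$ for a scalar function $\varphi$, and $\varphi\in H^2$ by \eqref{inner}. Finally,
\[
\int_\R(\widehat v-\e)^\dagger g\dd k=\int_\R(1-\e^\dagger\widehat v)\varphi\dd k=0,
\]
because the integrand is a product of two $H^2$ functions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

We have $\int_\R4\sech^2(2x)\dd x=4$. The solitons in \eqref{main} move apart from each other and from the ends of the interval $|x|\le n_0\log t$. This gives the existence of $\m_{\rm tr}$, the first equality in \eqref{sumrule}, and the first inequality in \eqref{nodecay}.

\medskip\noindent\emph{The sum rule.}
Take $E_-=E_+$, and consider the entire function $\tau=\det(Z_+^\sharp Z_-)$. By Lemma~\ref{lemv}(ii), $wv=(\e_-^\dagger\e_+)\tau$.

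By \eqref{ratio}, the upper block $X$ of $Z_-(x)e^{\ii kx}$ satisfies
\[
X_x=\Bigl(\frac{uu^\dagger}{2\ii k}+O(k^{-2})\Bigr)X,\qquad X(-L)=E_+ .
\]
Since $Z_+^\sharp Z_-=E_+^\dagger X(L)$, we obtain
\begin{equation}\label{tau}
\tau(k)=1+\frac{\m}{2\ii k}+O(k^{-2}),\qquad k\to\infty\text{ in }\overline{\C_+}.
\end{equation}
Put $\widehat w(k)=\widehat v^-(-\bar k)^\dagger/(\e_-^\dagger\e_+)$. Then $\widehat w-\e_+^\dagger\in H^2$, and its norm is $\|\widehat v^--\e_-\|$. Moreover,
\begin{equation}\label{sfac}
\widehat w\widehat v=\tau(k)\prod_j\frac{k-\bar k_j}{k-k_j}\;\exp\Bigl(-\frac1{2\pi\ii}\int_\R\frac{\log(1-R(s))}{s-k}\dd s\Bigr).
\end{equation}

We compute the limit of $2\eta\Ree(1-\widehat w\widehat v)(\ii\eta)$ as $\eta\to+\infty$ in two ways. By \eqref{tau} and \eqref{sfac}, it equals the last expression in \eqref{sumrule}. On the other hand,
\[
1-\widehat w\widehat v=(1-\e_+^\dagger\widehat v)+(1-\widehat w\e_+)-(\widehat w-\e_+^\dagger)(\widehat v-\e_+).
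\]
The last product is $o(\eta^{-1})$ at $k=\ii\eta$, because $H^2$ functions are $o(\eta^{-1/2})$ there. The real parts of the first two terms are the Poisson integrals of $\frac12|\widehat v-\e_+|^2$ and $\frac12|\widehat w-\e_+^\dagger|^2$. So the limit is also $\pi^{-1}\sum_\pm\|\widehat v^\pm-\e_\pm\|^2$. By Proposition~\ref{pars}, this equals $\m_{\rm tr}$.

\medskip\noindent\emph{Positivity.}
Suppose that $\m_{\rm tr}=0$. Then $\widehat v^\pm\equiv\e_\pm$, and \eqref{sfac} gives $|\tau|^2=1-R$ on $\R$. Put $\alpha=Z_-^\sharp\phi_+$ and $\rho=Z_-^\sharp y_+$. For $k>0$, the identities \eqref{orth} give
\[
|\tau|^2=\det\Bigl(I-\frac{\rho\rho^\dagger}d-\frac{\alpha\alpha^\dagger}d\Bigr),\qquad
1-R=\det\Bigl(I-\frac{\rho\rho^\dagger}d\Bigr).
\]
For large $k>0$ the last matrix is positive definite, so equality forces $\alpha=0$. The curve $\lambda^2=k^2+1$ is connected, so $\alpha$ vanishes on both sheets. By \eqref{sheet}, $\rho$ vanishes too.

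Hence $\tau\tau^\sharp\equiv1$. Together with \eqref{tau}, this shows that the entire function $\tau$ tends to $1$ in both half-planes. Thus $\tau\equiv1$, and $\m=0$ by \eqref{tau}. \qed

\subsection{Proof of Corollary~\ref{cor}}

In $\overline{\C_+}$ we have $Z_+^\sharp C_-=E_+^\dagger+O(\delta)$ and $C_+^\sharp Z_-=E_++O(\delta)$, uniformly in $k$. So there are no points $k_j$ for small $\delta$. For real $k$, the $x$-equation gives
\[
Z_\mp^\dagger y_\pm=\mp\delta\int_{-L}^Le^{\ii kx}E_+^\dagger\mathbf g(x)\,(y_\pm(x))_{N+1}\dd x .
\]
The function $e^{-\ii\lambda x}(y_\pm(x))_{N+1}-1$ and its $x$-derivative are $O(\delta)$, uniformly for real $k$. One integration by parts yields
\[
R(k)=\delta^2d^{-1}|\widehat{\mathbf g}^\perp(-k-\lambda)|^2+O\bigl(\delta^3(1+|k|)^{-2}\bigr).
\]
The map $K=-k-\lambda$ sends $\R\setminus\{0\}$ onto $\{|K|>1\}$, with $|\mathrm dK/\mathrm dk|=2/d$. The claim follows from \eqref{sumrule} and Plancherel's theorem. \qed

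\appendix

\section{Parabolic-cylinder model}\label{appA}

Let $r\ge0$ and $\nu=-\frac1{2\pi}\log(1+r^2)$. Orient the rays $\arg\zeta=\pm\pi/4,\pm3\pi/4$ from left to right. Prescribe the jumps
\[
\begin{pmatrix}1&0\\ r\zeta^{-2\ii\nu}e^{\ii\zeta^2/2}&1\end{pmatrix}\ \text{on }\arg\zeta=\frac\pi4,\qquad
\begin{pmatrix}1&\frac r{1+r^2}\zeta^{2\ii\nu}e^{-\ii\zeta^2/2}\\0&1\end{pmatrix}\ \text{on }\arg\zeta=\frac{3\pi}4,
\]
and their images under $\sharp$ on the conjugate rays. This problem has a bounded solution with determinant one, which is $I+O(\zeta^{-1})$ uniformly at infinity; see~\cite{DZ} and~\cite[Appendix~A]{ZGXJ}.

\section{Laguerre model}\label{appB}

Let $\pi_n$ be the monic orthogonal polynomials for the weight $\omega(\zeta)=|\zeta|^{1/2}e^\zeta$ on $(-\infty,0)$. Their squared norms are $h_n=n!\,\Gamma(n+\frac32)$. Let $\mathcal Cg(\zeta)=\frac1{2\pi\ii}\int_{-\infty}^0\frac{g(s)}{s-\zeta}\dd s$. Define the Fokas--Its--Kitaev matrix~\cite{FIK}
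\[
Y^{\rm L}=\begin{pmatrix}\pi_n&\mathcal C(\pi_n\omega)\\ -\frac{2\pi\ii}{h_{n-1}}\pi_{n-1}&-\frac{2\pi\ii}{h_{n-1}}\mathcal C(\pi_{n-1}\omega)\end{pmatrix},
\]
where the second row is $(0,1)$ if $n=0$. It has jump $\left(\begin{smallmatrix}1&\omega\\0&1\end{smallmatrix}\right)$ and determinant one, and it is $O(1+|\zeta|^n)$. Uniformly as $\zeta\to\infty$,
\[
Y^{\rm L}\diag(\zeta^{-n},\zeta^n)=I+Y_1^{\rm L}\zeta^{-1}+O(\zeta^{-2}),\qquad (Y_1^{\rm L})_{12}=\frac{\ii h_n}{2\pi}.
\]

\section{The spectral assumption}\label{appC}

\begin{proposition}
Assumption~\ref{ass}{\rm(ii)} is stable under $L^1$-small perturbations supported in a fixed interval. Every datum satisfying Assumption~\ref{ass}{\rm(i)} has arbitrarily small $C_c^\infty$ perturbations that satisfy {\rm(ii)}. For $N=2$, there are data with parallel NZBCs and $\m>0$ that satisfy both Assumption~\ref{ass} and the spectral assumptions of~\cite{ZGXJ}.
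\end{proposition}

\begin{proof}
\emph{Openness.} The transfer matrix over an interval of length $\ell$, multiplied by $e^{\ii k\ell}$, depends continuously on the potential in $L^1$, uniformly for $k\in\overline{\C_+}$. Hence so do $\Delta$ and $\tau$. Since $\Delta\to1$ at infinity, (ii) is stable.

\emph{Density.} Write $y_+(x)=\binom{y_1}{y_2}$ and $y_-^\sharp(x)=(\psi_1,\psi_2)$. The derivative of $\Delta$ in a direction $g\in C_c^\infty(L,L+1)$ is
\[
-\int\bigl(\psi_1g\,y_2-\psi_2\,g^\dagger y_1\bigr)\dd x .
\]
Suppose that $\Delta(k)=0$ and that this real-linear map is not onto $\C$. Then, for some unimodular $c$, we have $c\,y_2\psi_1=\overline{c\psi_2}\,y_1^\dagger$ on $(L,L+1)$. Since $y_-^\sharp$ annihilates $y_+$, it equals $\mu\phi_+^\sharp+\mu'Z_+^\sharp$ with $(\mu,\mu')\neq0$. By \eqref{jost},
\[
\mu'=0,\qquad c\mu e^{2\ii\lambda x}=-\overline{c\mu\beta^2e^{2\ii\lambda x}}\quad\text{on }(L,L+1),
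\]
where $\lambda=\lambda_+$. This is impossible on $\ii[0,1)$, where $\lambda$ is real and nonzero. It is also impossible on $\ii(1,\infty)$, where $|\beta|<1$.

At $k=\ii$ the relation cannot hold for every $c$, so the derivative is not zero. A first small perturbation thus achieves $\Delta(\ii)\ne0$, and we enlarge $L$ accordingly. The remaining zeros form a compact set, and the derivative is onto at each of them. Choose a finite-dimensional real space $\mathcal V$ of perturbations on which it is still onto at all of them. For small $g$, the zeros of $\Delta$ in $\ii[0,\infty)\times\mathcal V$ lie on a manifold of dimension $\dim\mathcal V-1$. Its projection to $\mathcal V$ has measure zero.

\emph{An example.} Take the potential that vanishes on $(-L,L)$ and equals $\e_\pm$ outside, with $\e_-^\dagger\e_+=e^{\ii\vartheta}\neq\pm1$. Then $\tau=1$ and
\[
\Delta=e^{\ii(\lambda_++\lambda_--2k)L}\bigl(1-\beta_+\beta_-e^{\ii\vartheta+4\ii kL}\bigr),\qquad \beta_\pm=\ii(k-\lambda_\pm).
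\]
On $\ii[0,1]$ we have $\beta_+\beta_-=1$, and on $\ii(1,\infty)$ we have $|\beta_\pm|<1$. So (ii) holds, because $e^{\ii\vartheta}\ne1$.

Now take $\lambda_+=\lambda_-=\lambda$ instead. Then $|\beta^2e^{4\ii kL}|<1$ in $\overline{\C_+}$, including both sides of the cut, except at $k=0$, where $\beta^2=-1$. So $\Delta$ has no zeros there either, because $e^{\ii\vartheta}\ne-1$. Up to a reflection of $k$, conjugation and a constant phase, $\Delta/d$ and $\tau$ are the coefficients $a_{11}$ and $a_{22}$ of~\cite{ZGXJ}. The potential is therefore solitonless and generic at the branch points in the sense of that paper. By the continuity noted above, all these properties persist for nearby smooth data, including data with $\m>0$.
\end{proof}

\end{document}
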